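\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\partial}

\begin{document}

\title{$p$-adic limits of quantum 3-manifold invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the Witten--Reshetikhin--Turaev invariants of a 3-manifold
converge $p$-adically in every tower of regular covers of $p$-power degree,
after a correction by the signature defect and the Frobenius automorphism.  The
theorem holds for every modular category and all but finitely many primes.  For
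$SU(2)$ at level $r-2$ it holds for every prime $p \ge 5$ that does not divide
$r$.  The rate of convergence is explicit, and the first digit of the limit is
Gilmer's congruence for periodic 3-manifolds.  For abelian covers the invariants
satisfy all of the congruences of the Burnside ring.
\end{abstract}

\section{Introduction}

This paper concerns the behavior of quantum invariants in towers of covering
spaces.  Let $\tau$ be the Witten--Reshetikhin--Turaev invariant of a modular
category \cite{RT,Turaev}, let $M$ be a closed, oriented 3-manifold, and let
$$M \leftarrow M_1 \leftarrow M_2 \leftarrow \cdots$$
be a tower in which $M_i \to M$ is a regular cover of degree $p^{n_i}$.  We ask
whether the algebraic numbers $\tau(M_i)$ have a $p$-adic limit.  We will show
that for all but finitely many $p$, depending only on the category, the limit
$$\lim_{i \to \infty}\ \varphi^{-n_i}\bigl(\kappa^{\df(M_i \to M)}\,\tau(M_i)\bigr)$$
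exists.  Here $\varphi$ is the Frobenius automorphism, $\kappa$ is the root of
unity that measures the framing anomaly, and $\df$ is the signature defect.
There is no hypothesis on $M$ or on the tower.  For example, the theorem applies
to the $p$-congruence towers of a hyperbolic manifold.  The limit depends only
on the pro-$p$ quotient of $\pi_1(M)$ that the tower defines.

The question lies between two earlier lines of work.  Gilmer
\cite{Gilmer:periodic} showed that the $SU(2)$ invariant of a regular cover of
degree $p^n$ is congruent modulo $p$ to the $p^n$th power of the invariant of
the base, up to a root of unity given by the defect.  Qazaqzeh \cite{Qazaqzeh}
studied such congruences for other modular categories.  In the present terms,
these results say that the first $p$-adic digit is constant.  On the other hand,
Kionke \cite{Kionke} proved that Betti numbers and prime-to-$p$ torsion converge
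$p$-adically in pro-$p$ towers, in analogy with L\"uck approximation.  His
arguments are about cohomology, and they do not apply to $\tau$.

Towers inside an infinite cyclic cover are an easy case, because the invariants
are then traces of the powers of one matrix \cite{Gilmer:cyclic}.  We know of no
earlier result on general towers that goes past the first digit.  We also do not
know of a place where the question is recorded as a conjecture.  Our answer is
not complete: it omits the primes 2 and 3 and the primes of bad reduction.

A product gives a small example.  Take the Fibonacci category, and let $\Sigma$
be a surface of genus $m+1$ with $m$ odd.  By the Verlinde formula,
$\tau(\Sigma \times S^1) = 5^{(m+1)/2}F_m$, where $F_m$ is a Fibonacci number.
If we start in genus 2 and take covers of degree 7 and 49, the invariants are
$$5, \qquad 5^4 F_7, \qquad 5^{25}F_{49}.$$
The first two agree modulo 7, and the last two agree modulo 49.

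If $\tau$ were a sum over the labelings of a triangulation of $M$, the reason
for such congruences would be simple.  The deck group $G$ would permute the
labelings of the cover.  Large orbits would make $p$-adically small
contributions, and small orbits would come from a fixed finite stage of the
tower.  Orbit counts of this kind go back to Gauss, and Guo, Li and Lu
\cite{GLL} recently used one for tensor contractions on a torus.
But in general $\tau$ is only known to be such a sum on a 4-manifold bounded by
$M$, and the cover need not extend over any 4-manifold.  The obstruction is a
class in $H_3(G)$.  Its order can be unbounded in a tower, as it is for the
3-torus.

We get around the obstruction in two steps.  If $G$ is abelian, it has power
automorphisms.  These preserve every intermediate cover, but they move the
obstruction, and we use them to cancel it.  For general $G$, we show that the
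congruences from the abelian subquotients of $G$ already force convergence.
Gilmer's proof also uses bordism over the deck group, and we take that idea
from him.

\section{\label{modular}Modular categories and good primes}

All manifolds are smooth, compact and oriented.  Neither manifolds nor covers
are assumed to be connected unless we say so.

Fix a modular category $\cC$ over the complex numbers.  Let $d_X$ and $\theta_X$
be the dimension and twist of a simple object $X$.  Choose $D$ with
$D^2 = \sum d_X^2$, and let $\kappa = D^{-1}\sum \theta_X d_X^2$, which is a
root of unity \cite{BK}.  A \emph{colored link} is a framed, oriented link,
possibly empty, whose components are labeled by simple objects.  We write
$L(\omega)$ for the result of coloring each component of $L$ by the formal sum
$\sum d_X X$.

The invariant $\tau(M,\Gamma)$ is defined for a closed 3-manifold $M$ with a
colored ribbon graph $\Gamma$.  We will use three standard properties
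\cite{Turaev,BK}.

\begin{description}
\item[1.] It is multiplicative under disjoint union, and
$\tau(S^3,\Gamma) = D^{-1}\langle \Gamma \rangle$, where
$\langle \Gamma \rangle$ is the evaluation of $\Gamma$ in $\cC$.

\item[2.] Suppose that a 2-sphere in $M$ meets $\Gamma$ transversely in points
colored $X_1,\ldots,X_m$.  Cut along the sphere and glue in two balls to obtain
$M'$.  Then
$$\tau(M,\Gamma) = D \sum_b \tau(M',\Gamma_b).$$
Here $b$ runs over a basis of $\Hom(\one,X_1 \otimes \cdots \otimes X_m)$, and
$\Gamma_b$ has a coupon labeled by $b$ in one ball and a coupon labeled by the
dual basis vector in the other.

\item[3.] If $M_L$ is obtained by surgery on a framed link $L$ with $\ell$
components that is disjoint from $\Gamma$, then
$$\tau(M_L,\Gamma) = \kappa^{-\sigma} D^{-\ell}\,\tau(M,\Gamma \cup L(\omega)),$$
where $\sigma$ is the signature of the trace of the surgery.
\end{description}

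Let $p$ be an odd prime.  We call $p$ \emph{good} for $\cC$ if there is a number
field $F$ containing $D$ and $\kappa$, and an unramified prime $\mathfrak{p}$ of
$F$ above $p$, with the following two properties.  First, $D$ is a
$\mathfrak{p}$-adic unit.  Second, the bases in property 2 can be chosen so that
$\langle \Gamma \rangle$ is a $\mathfrak{p}$-integral element of $F$ whenever
the edges of $\Gamma$ are colored by simple objects and the coupons are labeled
by basis vectors or dual basis vectors.

All but finitely many primes are good.  Indeed, $\cC$ can be defined over a
number field \cite{ENO,DHW}.  If we use bases given by trivalent trees, every
evaluation is an integer polynomial in a fixed finite set of structure
constants.  For $SU(2)$ at level $r-2$, the formulas in \cite{KL} have as
denominators only quantum integers $[j]$ with $0<j<r$, and $D$ and $\kappa$ lie
in the field of $8r$th roots of unity.  In this case every odd prime that does
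not divide $r$ is good.

From now on $p$ is a good prime, and $\cO$ is the ring of integers of the
completion $F_{\mathfrak{p}}$.  Since $\cO$ is unramified and $p$ is odd, the
maximal ideal is $p\cO$, and the roots of unity in $\cO$ have order prime to
$p$.  They span $\cO$ over $\Z_p$.  The Frobenius automorphism $\varphi$ of
$\cO$ satisfies $\varphi(\zeta) = \zeta^p$ for every root of unity $\zeta$, and
$\varphi(a) \equiv a^p \pmod p$ for every $a$.  By properties 1 and 3,
$\tau(M,\Lambda) \in \cO$ for every colored link $\Lambda$.

\begin{lemma} \label{unit}
Every closed, connected 3-manifold $M$ contains a colored link $\Lambda$ such
that $\tau(M,\Lambda)$ is a unit in $\cO$.
\end{lemma}
\begin{proof}
Choose $L \subset M$ with $M_L = S^3$.  By property 3, $\tau(M,L(\omega))$ is a
unit.  It is an $\cO$-linear combination of the invariants of the colorings of
$L$, so one of these is a unit.
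\end{proof}

\section{State sums and the Burnside ring}

Let $G$ be a finite $p$-group.  For a subgroup $H$, define $n(H)$ by
$|G:H| = p^{n(H)}$.  Each finite $G$-set $S$ gives a function $H \mapsto |S^H|$
on the subgroups of $G$.  Let $\cB(G)$ be the $\cO$-span of these functions.
This is the Burnside ring of $G$ with coefficients in $\cO$ \cite{Dress}.  It is
a ring under pointwise multiplication and it is stable under $\varphi$.  It is
$p$-adically closed, because it is a submodule of a free $\cO$-module of finite
rank.

\begin{lemma} \label{inverse}
If $y \in \cB(G)$, then $y(H) \equiv y(G) \pmod p$ for all $H$.  If in addition
$y(G)$ is a unit, then $y^{-1} \in \cB(G)$.
\end{lemma}
\begin{proof}
The first claim holds because $|S^H| \equiv |S| \pmod p$.  If $y(G)$ is a unit,
then so is every value of $y$.  Letting $q = |\cO/p\cO|$, we see that $y^{-1}$
is the limit of $y^{(q-1)p^j-1}$ as $j \to \infty$.
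\end{proof}

By a \emph{state sum} we mean a finite set of variables, each with a finite
range, together with a finite set of \emph{factors}.  A factor is an
$\cO$-valued function of an ordered list of variables.  The list may be empty
and may have repetitions.  A \emph{state} assigns a value to each variable, and
its \emph{weight} is the product of the factors.  The \emph{value} of the state
sum is the total weight of all states.

Suppose that $G$ acts freely on the variables and freely on the factors, and
that it preserves the ranges, the lists and the functions.  Then each subgroup
$H$ has a quotient state sum, with one variable for each $H$-orbit of variables
and one factor for each $H$-orbit of factors.  Let $Z(H)$ be its value.

\begin{lemma} \label{orbits}
The function $H \mapsto \varphi^{-n(H)} Z(H)$ lies in $\cB(G)$.
\end{lemma}
\begin{proof}
Since $\cB(G)$ is closed, it suffices to prove the claim modulo $p^j$ for each
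$j$.  Modulo $p^j$, every element of $\cO$ is a finite sum of roots of unity.
Choose $m$ so that each value of each factor is congruent to a sum of $m$ terms,
each of them zero or a root of unity.  Give each factor a new variable of its
own that selects one of the $m$ terms, making the same choices along each
$G$-orbit.  This does not change any $Z(H)$ modulo $p^j$.  We may therefore
assume that all values of the factors are zero or roots of unity.

Let $S$ be the $G$-set of states.  The states of the quotient by $H$ are the
elements of $S^H$.  Suppose that $s \in S$ has stabilizer $K$, and let $w(s)$ be
its weight in the quotient by $K$.  For $H \le K$, its weight in the quotient by
$H$ is
$$w(s)^{|K:H|} = \varphi^{n(H)-n(K)}\,w(s).$$
Put $u(s) = \varphi^{-n(K)} w(s)$.  Then
$$\varphi^{-n(H)} Z(H) = \sum_{s \in S^H} u(s).$$
Since $u$ is constant on $G$-orbits, the right side is an $\cO$-linear
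combination of the fixed point counts of the orbits.
\end{proof}

\section{\label{bounding}The normalized invariant and covers that bound}

Let $\tilde M \to M$ be a principal $G$-cover of a closed 3-manifold, and let
$\Lambda \subset M$ be a colored link.  For $H \le G$, let $M_H = \tilde M/H$.
Let $\Lambda_H$ be the preimage of $\Lambda$ in $M_H$, with the lifted framing,
orientation and colors.

The cover defines an element of the bordism group $\Omega_3(BG)$, which is
isomorphic to the finite $p$-group $H_3(G;\Z)$ \cite{CF}.  Hence for some power
$e$ of $p$, the disjoint union of $e$ copies of $M$ bounds a 4-manifold $W$ over
which the cover extends.  The \emph{signature defect} is
$$\df(M_H \to M) = \frac{\sigma(W_H) - |G:H|\,\sigma(W)}{e} \in \Z[1/p].$$
It depends only on the covering map $M_H \to M$.  To see this, glue together
multiples of two choices of $W$, and use Novikov additivity and the
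multiplicativity of the signature in finite covers of closed manifolds.  For
$H \le J$, the definition gives
\begin{equation} \label{tower}
\df(M_H \to M) = \df(M_H \to M_J) + |J:H|\,\df(M_J \to M).
\end{equation}

Because $\kappa$ has order prime to $p$, its powers with exponents in $\Z[1/p]$
are well-defined.  We define the \emph{normalized invariant}
$$y(H) = \varphi^{-n(H)}\Bigl(\kappa^{\df(M_H \to M)}\,\tau(M_H,\Lambda_H)\Bigr)
\in \cO.$$
It depends only on $\Lambda$ and the covering map $M_H \to M$.  In particular,
it is constant on conjugacy classes of subgroups.  It is multiplicative under
disjoint union, and $y(G) = \tau(M,\Lambda)$.

\begin{proposition} \label{bounds}
If the cover represents zero in $\Omega_3(BG)$, then $y \in \cB(G)$.
\end{proposition}
\begin{proof}
We use a handle version of the Crane--Yetter and shadow state sums
\cite{Roberts,Turaev}.  Let $M = \bd W$, where the cover extends over $W$.
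After discarding closed components, we may give $W$ a handle decomposition with
$h_i$ handles of index $i$ and no 4-handles.  Let $W^{(i)}$ be the union of the
handles of index at most $i$, and let $L \subset \bd W^{(1)}$ be the attaching
link of the 2-handles.  By general position we can isotop $\Lambda$ off the
3-handles and the 2-handles, so that it lies in $\bd W^{(1)} \setminus L$.  We
make $\Lambda \cup L$ transverse to the belt spheres of the 1-handles.

Attaching a 3-handle cuts the boundary along a 2-sphere that misses $\Lambda$,
and it does not change the signature.  Also $\sigma(W^{(1)}) = 0$.  Properties 2
and 3 therefore give
$$\tau(M,\Lambda) = D^{-h_3}\,\tau(\bd W^{(2)},\Lambda)
= \kappa^{-\sigma(W)} D^{-h_2-h_3}\,\tau(\bd W^{(1)},\Lambda \cup L(\omega)).$$
Now apply property 2 to the belt sphere of each 1-handle.  What remains is a
ribbon graph $\Gamma_v$ in the boundary 3-sphere of each 0-handle $v$.  We
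obtain
\begin{equation} \label{local}
\kappa^{\sigma(W)}\,\tau(M,\Lambda) = D^{-h_0+h_1-h_2-h_3}
\sum \prod_{f} d_{X(f)} \prod_v \langle \Gamma_v \rangle.
\end{equation}
The sum runs over the choices of a simple object $X(f)$ for each 2-handle $f$
and of a basis vector for each 1-handle.

The right side is the value of a state sum.  It has a variable for each 2-handle
and each 1-handle.  The variable of a 1-handle is the index of a basis vector,
and an index that is too large for the given colors has weight zero.  There is
one factor for each handle, which absorbs the corresponding power of $D$.  The
factors take values in $\cO$ because $p$ is good.

All of the choices that we have made lift to each $W_H$, and $G$ permutes the
handles of the full cover freely.  Thus \eqref{local}, applied to $W_H$, says
that $\kappa^{\sigma(W_H)}\tau(M_H,\Lambda_H)$ is the value $Z(H)$ of the
quotient by $H$ of a state sum with a free $G$-action.  Since
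$\kappa^{|G:H|} = \varphi^{n(H)}(\kappa)$, we have
$$y(H) = \kappa^{-\sigma(W)}\,\varphi^{-n(H)} Z(H),$$
and Lemma~\ref{orbits} applies.
\end{proof}

\section{Abelian covers}

From this point on we assume that $p \ge 5$.  Let $t$ be a primitive root
modulo $p$.  Its order is at least 4, so neither $t^2-1$ nor $t^3-1$ is
divisible by $p$.

\begin{lemma} \label{power}
Let $A$ be a finite abelian $p$-group and let $\alpha(a) = ta$.  Then
$\alpha_* - 1$ is invertible on $H_3(A;\Z)$.
\end{lemma}
\begin{proof}
The map $\alpha$ acts on $H_1(A) = A$ by $t$ and on $H_2(A) = \bigwedge^2 A$ by
$t^2$.  If $C$ is cyclic, then $H_2(C) = 0$, and $\alpha$ acts on $H_3(C)$ by
$t^2$.  Write $A = A' \times C$ with $C$ cyclic.  The K\"unneth sequence is
natural, so $H_3(A)$ has an $\alpha$-stable filtration with quotients
$$H_3(A'), \qquad H_3(C), \qquad H_2(A') \otimes H_1(C), \qquad
\mathrm{Tor}(H_1(A'),H_1(C)).$$
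On the last three, $\alpha$ acts by $t^2$, $t^3$ and $t^2$.  The lemma follows
by induction on the number of cyclic factors.
\end{proof}

\begin{theorem} \label{abelian}
If $G$ is abelian, then $y \in \cB(G)$ for every principal $G$-cover and every
colored link.
\end{theorem}
\begin{proof}
Let $f:M \to BG$ classify the cover.  By Lemma~\ref{power}, there is a class
$c \in \Omega_3(BG)$ such that
$$[M,f] + \alpha_* c - c = 0.$$
Represent $c$ by a map $f':M' \to BG$ with $M'$ connected.  By
Lemma~\ref{unit}, there are colored links $\Lambda' \subset M'$ and
$\Lambda'' \subset -M'$ whose invariants are units.  Let $y'$ and $y''$ be the
normalized invariants of $(M',\Lambda')$ and $(-M',\Lambda'')$ for the cover
given by $f'$.

The union $(M',f') \sqcup (-M',f')$ bounds a cylinder.  By
Proposition~\ref{bounds}, $y'y'' \in \cB(G)$.  Its value at $G$ is a unit, so it
is invertible in $\cB(G)$ by Lemma~\ref{inverse}.

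The cover given by $\alpha f'$ has the same total space as the one given by
$f'$, with the action twisted by $\alpha$.  Since $\alpha(H) = H$ for every
subgroup $H$, the two covers have the same quotients $M'_H$.  Hence $y'$ is also
the normalized invariant for $\alpha f'$.  But
$$(M,f) \sqcup (M',\alpha f') \sqcup (-M',f')$$
bounds, so $y\,y'y'' \in \cB(G)$ by Proposition~\ref{bounds} again.  Dividing by
$y'y''$ proves the theorem.
\end{proof}

Now let $G$ be any finite $p$-group.  An \emph{abelian section} of $G$ is a pair
of subgroups $K \trianglelefteq J$ with $J/K$ abelian.

\begin{corollary} \label{sections}
For every abelian section, the function $H/K \mapsto y(H)$ lies in $\cB(J/K)$.
\end{corollary}
\begin{proof}
Let $y_J$ be the normalized invariant of the principal $J/K$-cover
$M_K \to M_J$ with the link $\Lambda_J$.  Equation~\eqref{tower} gives
$$y(H) = \varphi^{-n(J)}\Bigl(\kappa^{\df(M_J \to M)}\,y_J(H/K)\Bigr)$$
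for $K \le H \le J$.  By Theorem~\ref{abelian}, $y_J \in \cB(J/K)$, and this
ring is stable under scalars and under $\varphi$.
\end{proof}

\section{The limit and the proof that it exists}

Define a function $P$ on the subgroups of $G$ by M\"obius inversion:
\begin{equation} \label{mobius}
y(H) = \sum_{K \ge H} P(K).
\end{equation}
Like $y$, it takes values in $\cO$ and is constant on conjugacy classes.  If $y$
counted the fixed points in a $G$-set, then $P(K)$ would count the points with
stabilizer exactly $K$, and it would be divisible by $|N_G(K):K|$.  We can prove
enough of this divisibility for our purposes.

\begin{lemma} \label{divisible}
If $K \trianglelefteq J$ is an abelian section, then $P(K)$ is divisible by
$|J:K|$.
\end{lemma}
\begin{proof}
We use downward induction on the order of $K$.  For $K \le E \le J$, let
$$P_J(E) = \sum_{K' \cap J = E} P(K').$$
By \eqref{mobius}, $y(H) = \sum_{H \le E \le J} P_J(E)$ whenever
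$K \le H \le J$.  Thus $P_J$ is the M\"obius transform of the function in
Corollary~\ref{sections}.  For the fixed point function of a $J/K$-set, the
transform at the trivial subgroup is the number of points in free orbits.  It
follows by linearity that $P_J(K)$ is divisible by $|J:K|$.  In other words,
$$P(K) \equiv - \sum_{K' > K,\ K' \cap J = K} P(K') \pmod{|J:K|}.$$

The group $J$ acts by conjugation on the subgroups $K'$ in this sum.  The
stabilizer of $K'$ is $J' = J \cap N_G(K')$, which contains $K$.  The quotient
$J'K'/K' \cong J'/K$ is abelian, so $P(K')$ is divisible by $|J':K|$ by
induction.  The orbit of $K'$ has $|J:J'|$ elements, all with the same value of
$P$.  Each orbit therefore contributes a multiple of $|J:K|$.
\end{proof}

\begin{lemma} \label{small}
If $n(K) > k(k-1)/2$, then the sum of $P$ over the conjugacy class of $K$ is
divisible by $p^k$.
\end{lemma}
\begin{proof}
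Let $Q = N_G(K)/K$ have order $p^m$, and let $A$ be a maximal abelian normal
subgroup of $Q$, of order $p^a$.  A classical bound says that
$m \le a(a+1)/2$.  (The subgroup $A$ is its own centralizer, so $Q/A$ embeds in
$\mathrm{Aut}(A)$, whose $p$-subgroups have order at most $p^{a(a-1)/2}$.)

The class of $K$ has $p^c$ elements, where $c = n(K)-m$.  By
Lemma~\ref{divisible}, the sum is divisible by $p^{a+c}$.  Finally,
$$\frac{k(k-1)}2 < n(K) \le \frac{a(a+1)}2 + c \le \frac{(a+c)(a+c+1)}2,$$
so $a + c \ge k$.
\end{proof}

Suppose now that $M$ is connected, and let $\pi = \pi_1(M)$.  If $N$ is a normal
subgroup of $\pi$ of $p$-power index, we write $y(N)$ for the normalized
invariant of the corresponding cover.  The following is the main result of the
paper.

\begin{theorem} \label{main}
Let $p \ge 5$ be a good prime for a modular category, and let $M$ be a closed,
connected 3-manifold with a colored link.
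\begin{description}
\item[1.] Let $N$ and $N'$ be normal subgroups of $\pi$ of $p$-power index.  If
they are contained in the same subgroups of index at most $p^{k(k-1)/2}$, then
$$y(N) \equiv y(N') \pmod{p^k}.$$
\item[2.] If $N_1 \ge N_2 \ge \cdots$ are normal subgroups of $\pi$ of $p$-power
index, then $y(N_i)$ converges in $\cO$.  The limit depends on the tower only
through the homomorphism $\pi \to \varprojlim \pi/N_i$.
\end{description}
\end{theorem}
\begin{proof}
For part 1, let $G = \pi/(N \cap N')$, and regard $N$ and $N'$ as normal
subgroups of $G$.  The subgroups that contain $N$ form a union of conjugacy
classes.  By \eqref{mobius} and Lemma~\ref{small},
$$y(N) \equiv \sum_{K \ge N,\ n(K) \le k(k-1)/2} P(K) \pmod{p^k}.$$
The same congruence holds for $N'$, and by hypothesis the two sums have the same
terms.

For part 2, recall that $\pi$ is finitely generated, so it has only finitely
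many subgroups of index at most $p^{k(k-1)/2}$.  The set of those that contain
$N_i$ grows with $i$, and so it is eventually constant.  By part 1, $y(N_i)$ is
eventually constant modulo $p^k$.  The eventual set consists of the preimages of
the open subgroups of $\varprojlim \pi/N_i$ of index at most $p^{k(k-1)/2}$.  By
part 1 again, it determines the limit modulo $p^k$.
\end{proof}

\section{Special cases}

If we take $k=1$ and $N' = \pi$ in Theorem~\ref{main}, we obtain
$$\kappa^{\df(\tilde M \to M)}\,\tau(\tilde M) \equiv \tau(M)^{|G|} \pmod p$$
for any regular cover whose deck group $G$ is a $p$-group.  This is the form of
the congruence in \cite{Gilmer:periodic}.

When $y \in \cB(G)$, the sum of $P$ over the conjugacy class of $K$ is divisible
by $|G:K|$.  The bound $p^{k(k-1)/2}$ can then be replaced by $p^{k-1}$.  By
Theorem~\ref{abelian} and Proposition~\ref{bounds}, this improvement applies if
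$G$ is abelian or if the cover bounds.  The cyclic case gives a condition for a
free action of order $p$ to extend to a free action of order $p^a$.

\begin{corollary} \label{cyclic}
Suppose that $\Z/p^a$, with $a \ge 1$, acts freely on a closed 3-manifold $M$,
preserving the orientation.  Let $C$ be the subgroup of order $p$.  Then
$$\kappa^{\df(M \to M/C)}\,\tau(M) \equiv \varphi\bigl(\tau(M/C)\bigr)
\pmod{p^a}.$$
\end{corollary}
\begin{proof}
Every non-trivial subgroup contains $C$.  Hence $y(1) - y(C) = P(1)$, which is
divisible by $p^a$ by Lemma~\ref{divisible}.  Now apply $\varphi^{a-1}$ and use
\eqref{tower}.
\end{proof}

Suppose that $M$ has a circle action in which every stabilizer is finite of
order prime to $p$.  Then Corollary~\ref{cyclic} holds for every $a$ with the
same subgroup $C$, so the congruence is an equality.  Thus the invariants of the
Seifert manifolds $M$ and $M/C$ are Galois conjugate up to a root of unity.  For
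$M = S^3$ this is an instance of the known Galois symmetry of modular data, here
obtained by a topological argument.

The limit can be computed for a product.  Let $M = \Sigma \times S^1$, where
$\Sigma$ has genus $g \ge 2$, and take the tower induced by any infinite tower
of regular $p$-power covers of $\Sigma$.  The defects vanish, as we see from
$\Sigma \times D^2$.  By the Verlinde formula, a cover of degree $p^n$ has
invariant $\sum_X a_X^{p^n}$, where $a_X = (D/d_X)^{2g-2}$ is an algebraic
integer.  The limit is $\sum_X [a_X]$, where $[a]$ is the Teichm\"uller
representative of the residue of $a$.  The example in the introduction is a
case of this.

\section{Unresolved questions}

We have proved that $y \in \cB(G)$ only when $G$ is abelian or the cover bounds.
Does it hold for every finite $p$-group?  A positive answer would improve the
rate in Theorem~\ref{main} for all towers.  The proof of Theorem~\ref{abelian}
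works whenever the bordism class has the form $c - \alpha_* c$, where the
automorphism $\alpha$ takes every subgroup to a conjugate.  A general $p$-group
may have no useful automorphisms of this kind.

Lemma~\ref{power} fails for $p=2$ and $p=3$, because every automorphism of
$\Z/p$ then acts trivially on $H_3(\Z/p)$.  For a good prime $p=3$,
Proposition~\ref{bounds} still applies to $M \sqcup -M$, so the Turaev--Viro
invariant $\tau(M)\tau(-M)$ converges after the Frobenius correction.  We do not
know whether $\tau$ itself does.  Nor do we know what happens at the primes that
divide $D^2$, where the state sum \eqref{local} has denominators.

Finally, for the congruence towers of an arithmetic 3-manifold, can the limit be
expressed in terms of the $p$-adic Lie group and the arithmetic of the manifold?

\end{document}
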